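\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,nomarginpar]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
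\title[Kinetic selection for arbitrary norms and curves]{The kinetic selection principle for arbitrary norms and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochard and Pegon proved that a planar vector field with values in the unit sphere of a $C^1$ norm of power type, and solving a certain kinetic equation, is H\"older continuous away from isolated vortices. Lamy, Lorent and Peng obtained continuity for all strictly convex $C^1$ norms. We remove the smoothness and the strict convexity, and then the symmetry and the convexity as well. For a rectifiable Jordan curve $\Gamma$, we show that all $\Gamma$-valued fields without entropy production have a locally finite singular set if and only if $\Gamma$ is neither a triangle nor a convex quadrilateral. Among norms, only parallelograms are exceptional. Off the singular set we give an oscillation bound which is sharp for strictly convex curves, and which yields continuity exactly when $\Gamma$ contains no segment. If $\Gamma$ is convex, every singular point is a vortex. The result applies, for any convex body, to zero-energy states and to curl-free fields of class $W^{1/3,3}$.
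\end{abstract}

\maketitle
\tableofcontents

\section*{Preliminaries and notations}
Throughout, $\Omega\subset\R^2$ is open, maps are measurable, and derivatives are taken in the sense of distributions. We write $x^\perp$ for the rotation of $x$ by $+\pi/2$, $x\wedge y=x^\perp\cdot y$, $\partial_v=v\cdot\nabla$, and $D(x,r)$ for an open disc. At a Lebesgue point of a map, its value is understood to be its approximate limit.

The letter $\Gamma$ stands for a rectifiable Jordan curve of length $L$, and $\gamma\colon\R\to\Gamma$ for an $L$-periodic counterclockwise parametrization by arc length. The tangent $\tau=\gamma'$ and the normal $n=-\tau^\perp$ exist almost everywhere, and
\[
n(s)\cdot\tau(t)=\tau(t)\wedge\tau(s),\qquad \curl\big(f\,\tau(t)\big)=\partial_{n(t)}f
\]
for every distribution $f$ on $\Omega$. A set $T\subset\R$ is \emph{admissible} if it is $L$-periodic, has full measure, and $\gamma'$ exists and has length one at each of its points. Given $m\colon\Omega\to\Gamma$ and $t<s<t+L$, we set
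\[
A(t,s)=\{x\in\Omega: m(x)\in\gamma((t,s))\}.
\]
The support function of a convex body $K$ is $h_K(x)=\max_{z\in K}z\cdot x$, and the \emph{vortex} of $K$ is $V_K=\nabla h_K$. It is defined almost everywhere and takes its values in $\partial K$.

\section{Introduction}
Let $\norm{\cdot}$ be a norm on $\R^2$ with unit ball $B$, and let $\Gamma=\partial B$. A curl-free field $m\colon\Omega\to\partial B$ may jump across lines. Bochard and Pegon \cite{BP} proposed to exclude such jumps by means of the kinetic equation
\begin{equation}\label{eq:BP}
n(t)\cdot\nabla\one_{\{m\cdot\gamma(t)^\perp>0\}}=0\quad\text{in }\mathcal D'(\Omega),\qquad\text{for a.e. }t.
\end{equation}
Their kinetic variable is $s=\gamma(t)^\perp$. We impose the equation only for almost every $t$, so that it makes sense for every norm. Recall that the norm is \emph{of power type $p$} if $1-\norm{(x+y)/2}\ge c\norm{x-y}^p$ on $\partial B\times\partial B$ for some $c>0$.

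\begin{thm}[Bochard, Pegon]\label{thm:BP}
Suppose that $\partial B$ is $C^1$ and that the norm is of power type $p$. Every solution $m\colon\Omega\to\partial B$ of \eqref{eq:BP} is locally $\frac1{p-1}$-H\"older continuous off a locally finite set. In any convex neighborhood of a singular point $x_0$, it equals $V_B(\cdot-x_0)$ or $-V_B(\cdot-x_0)$.
\end{thm}

The Euclidean case is the theorem of Jabin, Otto and Perthame \cite{JOP}. Lamy, Lorent and Peng \cite{LLP1} extended Theorem \ref{thm:BP}, with continuity in place of H\"older continuity, to all strictly convex $C^1$ norms, by a reduction to the Euclidean case. A related reduction, to \cite{JOP} or to its unoriented version by Goldman, Merlet, Pegon and Serfaty \cite{GMPS}, is used for differential inclusions into $C^2$ curves of matrices in \cite{LLP2}, and into $C^1$ curves by Lamy and Tione \cite{LT}. In these works the characteristic direction is a continuous function of the value of the field. This fails as soon as $B$ has a corner.

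The question raised in \cite{BP} concerns an arbitrary norm, and we answer it in that generality. It turns out that $\Gamma$ need not even be symmetric or convex. To state the result in this form we use entropies, which were introduced for the circle in \cite{DKMO}.

\begin{df}
A map $\Phi\colon\Gamma\to\R^2$ is an \emph{entropy} if $(\Phi\circ\gamma)'=\lambda\tau$ for some Lipschitz $L$-periodic function $\lambda$. A field $m\colon\Omega\to\Gamma$ is a \emph{zero-state} if $\curl\Phi(m)=0$ for every entropy $\Phi$.
\end{df}

The identity is an entropy, so zero-states are curl-free. Our first result says that this notion extends \eqref{eq:BP}.

\begin{thm}\label{thm:equiv}
Let $B$ be the unit ball of any norm. A field $m\colon\Omega\to\partial B$ solves \eqref{eq:BP} if and only if it is a zero-state.
\end{thm}

If $\Gamma$ contains a segment, zero-states can oscillate freely inside it, and continuity is not the right notion of regularity. We use the following one.

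\begin{df}
A field $m$ is a \emph{simple wave} in an open set if it can be written there as $\gamma(\theta)$, where $\theta$ takes its values in some interval $[t_*,t_*+L)$ and $\partial_{n(t)}\one_{\{\theta>t\}}=0$ for a.e.\ $t$. The \emph{singular set} $S$ of $m$ consists of the points of $\Omega$ that have no neighborhood in which $m$ is a simple wave.
\end{df}

\begin{df}
An arc $\gamma([t,s])$, $t\le s<t+L$, is \emph{$\delta$-flat} if $|\tau(t')\wedge\tau(s')|\le\delta$ for a.e.\ $(t',s')\in[t,s]^2$. The \emph{modulus of flatness} $\omega_\Gamma(\delta)$ is the supremum of $|\gamma(s)-\gamma(t)|$ over all $\delta$-flat arcs.
\end{df}

Here is the main theorem.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a rectifiable Jordan curve which is neither a triangle nor a convex quadrilateral, and let $m\colon\Omega\to\Gamma$ be a zero-state.
\begin{enumerate}[label=(\roman*)]
\item The singular set $S$ is locally finite in $\Omega$.
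\item Let $x,y$ be Lebesgue points of $m$ with $[x,y]\subset\Omega\setminus S$, and let $d=\dist([x,y],S\cup\partial\Omega)$. Then $m(x)$ and $m(y)$ are the end points of a $\frac{|x-y|}d$-flat arc. In particular
\begin{equation}\label{eq:modulus}
|m(x)-m(y)|\le\omega_\Gamma\Big(\frac{|x-y|}d\Big),
\end{equation}
and $m$ is continuous in $\Omega\setminus S$ if $\Gamma$ contains no segment.
\item Suppose that $\Gamma$ bounds a convex body $K$. For each $x_0\in S$ there is $\ve\in\{-1,1\}$ such that
\[
m(x)=V_K\big(\ve(x-x_0)\big)\qquad\text{for a.e. }x\in D\big(x_0,c\dist(x_0,\partial\Omega)\big),
\]
where $c>0$ depends only on $K$. If $\partial K$ is $C^1$, this identity holds in every convex neighborhood of $x_0$ in $\Omega$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:norm}
Let $\norm{\cdot}$ be any norm whose unit ball $B$ is not a parallelogram. Every solution $m\colon\Omega\to\partial B$ of \eqref{eq:BP} satisfies (i)--(iii). If the norm is of power type $p$, smooth or not, then $m$ is locally $\frac1{p-1}$-H\"older continuous in $\Omega\setminus S$. If the norm is strictly convex, the solutions of \eqref{eq:BP} are exactly the curl-free fields of norm one that are continuous off a locally finite set.
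\end{cor}

The restrictions on the shape of $\Gamma$ in (i), in the continuity statement, and in the last sentence of (iii) are all necessary.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ is a triangle or a convex quadrilateral, there is a zero-state in $\R^2$ whose singular set is not locally finite. For a convex quadrilateral one can have $S=\R^2$.
\item If $\Gamma$ contains a segment, there is a zero-state with no continuous representative in any open set.
\item If $K$ is strictly convex and $\beta$ is small, there are points $x,y$ with $|x-y|/d=2\tan(\beta/2)$ at which the zero-state $V_K$ satisfies $|V_K(x)-V_K(y)|=\omega_{\partial K}(\sin\beta)$. So \eqref{eq:modulus} is asymptotically attained.
\item If $K$ is convex and has a corner, there is a zero-state with two vortices in a convex domain.
\end{enumerate}
\end{thm}

For nonconvex curves we do not classify the singular points. For convex ones, (iii) completes the local description: around each point, a zero-state is a simple wave or a vortex.

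Two further questions are asked in \cite{BP}. One is whether the regularity theorem of De Lellis and Ignat \cite{DLI} for curl-free fields in $W^{1/r,r}$ holds for other norms. The other concerns limits of fields of vanishing energy, and was answered in \cite{LLP1} for strictly convex $C^1$ norms and the Aviles--Giga energy. We answer both for every convex body $K$. Place the origin in the interior of $K$, let $\norm{\cdot}$ be the gauge of $K$, and set
\[
E_\ve(w)=\ve\int_\Omega|\nabla w|^2+\frac1\ve\int_\Omega(1-\norm w^2)^2+\frac1\ve\inf\Big\{\int_\Omega|H|^2:\operatorname{div}H=\curl w\text{ in }\Omega\Big\}.
\]
The last term is at most the nonlocal term of the energy in \cite{BP}, and it vanishes for curl-free $w$.

\begin{thm}\label{thm:criteria}
A field $m\colon\Omega\to\partial K$ is a zero-state in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $m$ is the limit in $L^1_{\rm loc}$ of fields $m_\ve\in H^1(\Omega,\R^2)$ with $E_\ve(m_\ve)\to0$ as $\ve\to0$;
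\item $\curl m=0$ and $m\in W^{1/r,r}_{\rm loc}$ for some $r\in[1,3]$;
\item $\curl m=0$ and $m$ is continuous off a relatively closed $\hs^1$-null set.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:main} uses neither traces, nor an averaging formula, nor the Euclidean theorem. As in \cite{JOP}, the oscillation bound comes from the fact that characteristics do not cross. The main point is (i). We cut $\Gamma$ into at least five arcs and attach a Lipschitz potential to each cut point. Potentials of non-neighboring cut points have gradients with disjoint supports. If singular points accumulated, all the potentials would share a level curve, or a pair of points on their level curves, and no direction would be available for a chord.

Section \ref{sec:geometry} contains the geometric lemmas. Section \ref{sec:kinetic} gives the kinetic formulation and proves Theorem \ref{thm:equiv}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:regularity}, and Theorem \ref{thm:criteria} and Corollary \ref{cor:norm} in Section \ref{sec:criteria}.

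\section{Modulus of flatness and subdivisions}\label{sec:geometry}
When $\Gamma=\partial K$ is convex we write $n=(\cos\psi,\sin\psi)$, with $\psi$ nondecreasing and $\psi(t+L)=\psi(t)+2\pi$. The jumps of $\psi$ are bounded by some $\alpha^*<\pi$. At the points where $V_K$ is defined, $V_K(\cos\phi,\sin\phi)=\gamma(t)$ whenever $\psi(t-)\le\phi\le\psi(t+)$.

\subsection{Modulus of flatness}
\begin{lem}\label{lem:modulus}
If $\Gamma$ contains no segment, then $\omega_\Gamma(\delta)\to0$ as $\delta\to0$. If $K$ is strictly convex and $2\beta<\pi-\alpha^*$, then $\omega_{\partial K}(\sin\beta)$ is the maximum of $|V_K(u)-V_K(v)|$ over unit vectors $u,v$ making an angle at most $\beta$.
\end{lem}
\begin{proof}
Suppose that the arcs $\gamma([t_k,s_k])$ are $\delta_k$-flat with $\delta_k\to0$, and that their chords are bounded below. There are unit vectors $e_k$ with $|\tau\wedge e_k|\le\delta_k$ a.e.\ in $[t_k,s_k]$. Along a subsequence, we obtain a nontrivial interval on which $\tau$ is a.e.\ parallel to a fixed vector. Its image is a segment.

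On a $(\sin\beta)$-flat arc $\gamma([t,s])$ of $\partial K$, the function $\psi-\psi(t+)$ takes its values in $[-\beta,\beta]+\pi\mathbb Z$. Its jumps are smaller than $\pi-2\beta$, so it stays in $[0,\beta]$. Hence an arc is $(\sin\beta)$-flat if and only if $\psi(s-)-\psi(t+)\le\beta$. The second claim follows from the description of $V_K$ above.
\end{proof}

\subsection{Subdivisions}
Let $T$ be admissible. A \emph{subdivision} is a sequence $t_0<\dots<t_{N-1}<t_0+L$ in $T$, extended by $t_{i+N}=t_i+L$, such that $\tau_i\wedge\tau_{i+1}\ne0$ for all $i$. Here $\tau_i=\tau(t_i)$ and $n_i=n(t_i)$, and their indices are read modulo $N$.

\begin{lem}\label{lem:subdiv}
If $\Gamma$ is neither a triangle nor a quadrilateral, it has a subdivision with $N\ge5$. If moreover $\Gamma$ is convex, one can require that $\alpha_i:=\psi(t_{i+1})-\psi(t_i)\in(0,\pi)$ and $\sin\alpha_i\ge c$ for all $i$, with $c>0$ depending only on $\Gamma$.
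\end{lem}
\begin{proof}
There are subdivisions with $N=2$, since $\Gamma$ is not contained in a line. Suppose that the largest possible $N$ is at most $4$, and take a subdivision of that size. For $t\in T\cap(t_i,t_{i+1})$, the vector $\tau(t)$ is parallel to $\tau_i$ or to $\tau_{i+1}$, or else we could insert $t$. There is no pair $t<s$ in this set with $\tau(t)\parallel\tau_{i+1}$ and $\tau(s)\parallel\tau_i$, or else we could insert both. So the direction of $\tau$ changes only once between $t_i$ and $t_{i+1}$, and $\Gamma$ is a polygon with at most four sides. This proves the first claim.

If $\Gamma$ is convex, the essential range of $n$ has at least five points and meets every open arc of $\Sp^1$ longer than $\alpha^*$. Fix a finite subset of it with at least five points and with all gaps smaller than $\pi$. It suffices to approximate these points by normals $n(t_i)$ with $t_i\in T$.
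\end{proof}

To a subdivision we associate the vectors and the open convex cones
\[
\zeta_i^\pm=\frac{\tau_{i\pm1}}{n_i\cdot\tau_{i\pm1}},\qquad M_i=\{v\in\R^2: v\cdot\zeta_i^->0\text{ and }v\cdot\zeta_i^+>0\}.
\]
Note that $n_i\in M_i$. We write $\pm M_i$ for $M_i\cup(-M_i)$.

\begin{lem}\label{lem:cones}
Every nonzero vector belongs to some $\pm M_i$. If $\Gamma$ is a nonconvex quadrilateral and $N=4$, with one $\gamma(t_i)$ inside each side, then the $n_i$ are pairwise nonparallel, and a vector outside $\pm M_i$ and $\pm M_{i+2}$ is parallel to $n_{i-1}$ or to $n_{i+1}$.
\end{lem}
\begin{proof}
Let $|v|=1$. We may assume that $v$ is parallel to no $n_j$, and set $r_j=(v\cdot n_j)/(v\cdot\tau_j)$. Then $n_i\cdot\tau_j=(v\cdot\tau_i)(v\cdot\tau_j)(r_i-r_j)$, so that $r_i\neq r_{i\pm1}$ and
\[
v\cdot\zeta_i^\pm=\frac1{(v\cdot\tau_i)(r_i-r_{i\pm1})}.
\]
If $r_i$ is maximal, these two numbers have the same sign.

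The signed exterior angles of a nonconvex quadrilateral add up to $2\pi$, and exactly one of them is negative. Their opposites, reduced modulo $\pi$ to $(0,\pi)$, therefore add up to $\pi$. So the lines $\R n_0,\dots,\R n_3$ are distinct and cyclically ordered in the projective line. The sets $\pm M_i$ and $\pm M_{i+2}$ are then the two open intervals bounded by $\R n_{i-1}$ and $\R n_{i+1}$.
\end{proof}

\section{Kinetic formulation}\label{sec:kinetic}
\subsection{Kinetic formulation for a general curve}
In the next statement, given $t_*\in\R$, we write $m=\gamma(\theta)$ with $\theta\in[t_*,t_*+L)$.

\begin{prop}\label{prop:kinetic}
For $m\colon\Omega\to\Gamma$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $m$ is a zero-state.
\item For some (equivalently, every) $t_*$, there is $F\in\mathcal D'(\Omega,\R^2)$ such that $\partial_{n(t)}\one_{\{\theta>t\}}=n(t)\cdot F$ for a.e.\ $t\in(t_*,t_*+L)$.
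\item There are an admissible set $T$ and distributions $g_t=g_{t+L}$, $t\in T$, such that $\{m=\gamma(t)\}$ is negligible for $t\in T$ and
\begin{equation}\label{eq:g}
\nabla\one_{A(t,s)}=g_t\,\tau(t)-g_s\,\tau(s)\qquad\text{for }t,s\in T,\ t<s<t+L.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Fix any $t_*$. Up to additive constants, entropies correspond to Lipschitz periodic functions $\lambda$ with $\int_0^L\lambda n=0$. Since $\Phi(m)=\Phi(\gamma(t_*))+\int_{t_*}^{t_*+L}\lambda(t)\tau(t)\one_{\{\theta>t\}}\dd t$, we have
\[
\langle\curl\Phi(m),\varphi\rangle=\int_{t_*}^{t_*+L}\lambda(t)\,\langle\partial_{n(t)}\one_{\{\theta>t\}},\varphi\rangle\dd t .
\]
This vanishes for all such $\lambda$ if and only if $\langle\partial_{n(t)}\one_{\{\theta>t\}},\varphi\rangle=n(t)\cdot F(\varphi)$ for a.e.\ $t$ and some vector $F(\varphi)$. The two components of $n$ are linearly independent functions, so $F(\varphi)$ is unique and $F$ is a distribution. By separability, the exceptional set of $t$ can be chosen independent of $\varphi$. Thus (a) and (b) are equivalent.

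Assume (b). For a.e.\ $t\in(t_*,t_*+L)$ we can write $\nabla\one_{\{\theta>t\}}-F=g_t\tau(t)$, and we extend $g_t$ periodically. We discard the countably many $t$ for which $\{m=\gamma(t)\}$ has positive measure. Then \eqref{eq:g} follows from $\one_{A(t,s)}=\one_{\{\theta>t\}}-\one_{\{\theta>s\}}=1-\one_{A(s,t+L)}$, valid for $t_*<t<s<t_*+L$. Conversely, (c) gives (b) for $t_*\in T$, with $F=-g_{t_*}\tau(t_*)$.
\end{proof}

In particular simple waves are zero-states, with $F=0$. For any zero-state, the curl of \eqref{eq:g} shows that
\[
\mu:=\partial_{n(t)}g_t
\]
does not depend on $t\in T$. Taking scalar products in \eqref{eq:g}, we find for $A=A(t,s)$ and $\kappa=\tau(t)\wedge\tau(s)$ that
\begin{equation}\label{eq:wave}
\partial_{n(s)}\one_A=\kappa\,g_t,\qquad\partial_{n(t)}\one_A=\kappa\,g_s,\qquad\partial_{n(t)}\partial_{n(s)}\one_A=\kappa\,\mu .
\end{equation}

\begin{rmk}\label{rmk:vortex}
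Let $K$ be convex, $\ve=\pm1$ and $m(x)=V_K(\ve x)$. Then $\ve A(t,s)$ is, up to a null set, the sector of polar angles between $\psi(t)$ and $\psi(s)$. So \eqref{eq:g} holds with
\[
g_t=g_t^\ve:=\ve\,\hs^1|_{\ve\R_+n(t)} .
\]
Thus both vortices are zero-states, and $\mu=\delta_0$ for both signs.
\end{rmk}

\subsection{The case of a norm}
\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $\ell=L/2$, so that $\gamma(t+\ell)=-\gamma(t)$. Equation \eqref{eq:BP} reads $\partial_{n(t)}\one_{A(t,t+\ell)}=0$. For a zero-state it follows from \eqref{eq:g}.

Conversely, assume that it holds for all $t$ in an $\ell$-periodic admissible set $T$ for which the sets $\{m=\gamma(t)\}$ are negligible. Take $t_*=0$ and set $e_t=\partial_{n(t)}\one_{\{\theta>t\}}$. For $t\in T\cap(0,\ell)$ we have $e_t+e_{t+\ell}=\partial_{n(t)}\one_{A(t,t+\ell)}=0$. To obtain Proposition \ref{prop:kinetic}(b), it is therefore enough to prove the following: if $t_1<t_2<t_3$ belong to $T\cap(0,\ell)$, then each linear relation between the normals $n_i=n(t_i)$ is also satisfied by the $e_i=e_{t_i}$. Let $u_i=\one_{A(t_i,t_i+\ell)}$. Then $\one_{A(t_i,t_j)}=u_i(1-u_j)$ for $i<j$, and
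\begin{equation}\label{eq:order}
u_2=u_1\quad\text{a.e. on }\{u_1=u_3\}.
\end{equation}

\step{1}{Reduction to a local identity.}
If $n_i=\pm n_j$ with $i<j$, then $e_i\mp e_j=\partial_{n_i}[u_i(1-u_j)]=0$, because both factors are invariant along $n_i$. So we may assume that the three normals are pairwise nonparallel. Then $n_2=an_1+bn_3$ with $a,b>0$. We work near an arbitrary point, taken as the origin, in the coordinates $\xi=a\,\tau(t_1)\cdot x$ and $\eta=b\,\tau(t_3)\cdot x$. On a small square $I\times I$ centered at $0$,
\[
u_1=f_1(\xi),\qquad u_3=f_3(\eta),\qquad u_2=f_2(\xi+\eta).
\]
The distribution $ae_1+be_3-e_2=a\partial_{n_1}[u_1(1-u_2)]-b\partial_{n_3}[u_2(1-u_3)]$ is a constant multiple of
\[
\Delta=\partial_\eta[u_1(1-u_2)]+\partial_\xi[u_2(1-u_3)].
\]
We must show that $\Delta=0$ near the origin.

\step{2}{The case where $f_1$ or $f_3$ is constant near $0$.}
If $u_1\equiv0$ or $u_3\equiv1$, both brackets vanish by \eqref{eq:order}. If $u_1\equiv1$ or $u_3\equiv0$, they equal $u_1-u_2$ and $u_2-u_3$, so that $\Delta=(\partial_\xi-\partial_\eta)u_2=0$.

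\step{3}{The remaining case.}
For $\delta>0$, consider the subsets of $I\cap(I-\delta)$
\[
U_\delta=\{\xi: f_1(\xi)=1,\ f_1(\xi+\delta)=0\},\qquad W_\delta=\{\eta: f_3(\eta)=0,\ f_3(\eta+\delta)=1\}.
\]
For a.e.\ $(\xi,\eta)\in U_\delta\times W_\delta$, property \eqref{eq:order} gives $f_2(\xi+\eta+\delta)=1$ when used at $(\xi,\eta+\delta)$, and $f_2(\xi+\eta+\delta)=0$ when used at $(\xi+\delta,\eta)$. Hence $|U_\delta||W_\delta|=0$.

If $|U_\delta|=0$ along a sequence $\delta\to0$, then $f_1'\ge0$ in $I$. Otherwise $|W_\delta|=0$ for all small $\delta$, and $f_3'\le0$ in $I$. Exchanging the values $0$ and $1$, we also find that $f_1'\le0$ or $f_3'\ge0$. Neither function is constant near $0$. So they are monotone in the same direction, and both jump at $0$. After replacing $x$ by $-x$ if necessary, $f_1=f_3=\one_{(0,\infty)}$ on $I$, and then $f_2=\one_{(0,\infty)}$ by \eqref{eq:order}. The two brackets are now $\partial_\xi w$ and $-\partial_\eta w$ for $w=\max\{0,\min\{\xi,-\eta\}\}$. Hence $\Delta=0$.
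\end{proof}

\section{Regularity of zero-states}\label{sec:regularity}
In the first three subsections $m$ is a zero-state, $T$, $g_t$ and $\mu$ are as in Section \ref{sec:kinetic}, and $J_t=\supp g_t$.

\subsection{Direction conservation}
This subsection applies to every curve $\Gamma$. The argument for (b) below is familiar from the study of laminates, see for instance \cite{DM}.

\begin{lem}\label{lem:lines}
Let $t,s\in T$.
\begin{enumerate}[label=(\alph*)]
\item If $x\in J_t\setminus S$, then $J_t$ contains the connected component of $x$ in $(x+\R n(t))\cap(\Omega\setminus S)$.
\item If $\tau(t)\wedge\tau(s)\ne0$, then $J_t\cap J_s\subset S$.
\item $S=\supp\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
We first prove (a) and (b) with $\supp\mu$ in place of $S$. Off $\supp\mu$ we have $\partial_{n(t)}g_t=0$, which gives (a). For (b) we may assume $t<s<t+L$. Near a point outside $\supp\mu$, use the coordinates $x=a\,n(t)+b\,n(s)$. By \eqref{eq:wave}, $\one_{A(t,s)}=u(a)+w(b)$ in a small parallelogram. If neither $u$ nor $w$ were constant, this sum would take at least three values on sets of positive measure. So one of them is constant, and by \eqref{eq:wave} either $g_s$ or $g_t$ vanishes in the parallelogram.

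It remains to prove (c). If $x\notin\supp\mu$, then by (b) there is $t_*\in T$ with $x\notin J_{t_*}$. Near $x$, Proposition \ref{prop:kinetic}(b) holds with $F=-g_{t_*}\tau(t_*)=0$, so $x\notin S$. Conversely, for a simple wave $\partial_{n(t)}\partial_{n(s)}(\one_{\{\theta>t\}}-\one_{\{\theta>s\}})=0$ for a.e.\ $t,s$, and \eqref{eq:wave} gives $\mu=0$.
\end{proof}

\begin{prop}\label{prop:oscillation}
For $x,y,d$ as in Theorem \ref{thm:main}(ii), the points $m(x)$ and $m(y)$ are the end points of a $\frac{|x-y|}d$-flat arc.
\end{prop}
\begin{proof}
We may assume that $m(x)=\gamma(a)$ and $m(y)=\gamma(b)$ with $a<b<a+L$. If $t\in T\cap(a,b)$ and $s\in T\cap(b,a+L)$, the set $A(t,s)$ has density $0$ at $x$ and density $1$ at $y$. So its indicator function is not constant near $[x,y]$, and by \eqref{eq:g} one of $J_t$, $J_s$ meets $[x,y]$. Consequently, for one of the two intervals $(a,b)$ and $(b,a+L)$, every $t\in T$ in this interval admits a point $x_t\in J_t\cap[x,y]$.

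Take two such parameters $t,s$ with nonparallel tangents. By Lemma \ref{lem:lines}, the segments $x_t+(-d,d)n(t)$ and $x_s+(-d,d)n(s)$ are disjoint. So the lines carrying them meet at a point $z$ with, say, $|z-x_t|\ge d$. Therefore
\[
d\,|\tau(t)\wedge\tau(s)|\le\dist\big(x_t,\,x_s+\R n(s)\big)\le|x-y|.\qedhere
\]
\end{proof}

\subsection{The singular set}
Assume that $\Gamma$ is neither a triangle nor a convex quadrilateral. We fix a subdivision with $N\ge5$ or, if $\Gamma$ is a nonconvex quadrilateral, with $N=4$ as in Lemma \ref{lem:cones}. Set $A_i=A(t_i,t_{i+1})$. Two indices $i,j$ are \emph{distant} if $j\notin\{i-1,i,i+1\}$ modulo $N$.

Let $D\subset\Omega$ be a disc centered at $p$. By \eqref{eq:wave},
\[
\curl(\zeta_i^-\one_{A_{i-1}})=g_{t_i}=-\curl(\zeta_i^+\one_{A_i}).
\]
Hence there are Lipschitz functions $z_i$ on $D$ with
\begin{equation}\label{eq:z}
\nabla z_i=\zeta_i^-\one_{A_{i-1}}+\zeta_i^+\one_{A_i}.
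\end{equation}
They have three properties.
\begin{enumerate}[label=(P\arabic*)]
\item $z_i$ is nondecreasing in every direction of $M_i$.
\item If $i$ and $j$ are distant, then $\nabla z_i\wedge\nabla z_j=0$ a.e.
\item $z_i$ is not constant in any neighborhood of a point of $S\cap D$.
\end{enumerate}
The first two are clear from \eqref{eq:z}. For the third, \eqref{eq:wave} shows that $A_i$ has positive measure in every neighborhood of a point of $\supp\mu$.

For $q\in D$ and $\ve=\pm1$, define
\[
U_i^\ve(q)=\{x\in D:\ve(z_i(x)-z_i(q))>0\},\qquad R_i^\ve(q)=D\cap\partial U_i^\ve(q).
\]
By (P3), each $q\in S\cap D$ belongs to $R_i^\ve(q)$ for at least one sign $\ve$.

\begin{lem}\label{lem:level}
No two points of $R_i^\ve(q)$ differ by an element of $M_i$. Moreover, in the coordinates $x=p+\xi n_i+y\tau_i$, there is a rectangle $Q_i=[-r',r']\times[-r,r]\subset D$ with the following property. If $q$ is close enough to $p$ and $q\in R_i^\ve(q)$, then:
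\begin{enumerate}[label=(\alph*)]
\item $R_i^\ve(q)\cap Q_i$ is the graph $\{\xi=X(y)\}$ of a Lipschitz function on $[-r,r]$, and $U_i^\ve(q)\cap Q_i=\{\ve(\xi-X(y))>0\}$;
\item $z_j$ is constant on this graph for every $j$ distant from $i$.
\end{enumerate}
\end{lem}
\begin{proof}
We treat $\ve=1$, the other case being symmetric, and set $a=z_i(q)$. Let $x,x'\in R_i^+(q)$ with $x'-x\in M_i$. Since $M_i$ is open, $x'-x''\in M_i$ for some $x''\in U_i^+(q)$ close to $x$. Then (P1) gives $z_i(x')>a$, which is false.

Choose $\Lambda>0$ such that $M_i$ contains all nonzero vectors $\xi n_i+y\tau_i$ with $\xi\ge\Lambda|y|$. Take $r$ small and $r'=(2\Lambda+1)r$, and let $q$ lie in $(-r,r)^2$. There are points arbitrarily close to $q$ where $z_i>a$. By (P1), $z_i\le a$ on the side $\xi=-r'$ of $Q_i$ and $z_i>a$ on the side $\xi=r'$. For $a'\ge a$ close to $a$, we may therefore define
\[
X_{a'}(y)=\max\{\xi\in[-r',r']: z_i(\xi,y)\le a'\}<r'.
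\]
By (P1), $X_{a'}$ is $\Lambda$-Lipschitz and $\{z_i>a'\}\cap Q_i=\{\xi>X_{a'}(y)\}$. By continuity, $z_i=a'$ on the graph of $X_{a'}$, and $X_{a'}\downarrow X_a$ as $a'\downarrow a$. The graph of $X_a$ lies in $R_i^+(q)$, and no other point of $Q_i$ does, since $n_i\in M_i$. This proves (a).

Suppose that $z_j$ is not constant on the graph of $X_a$. By the intermediate value theorem, there is a nontrivial interval all of whose values are taken by $z_j$ on the graph of $X_{a'}$, for every $a'>a$ close to $a$. Then the image of $Q_i$ under the Lipschitz map $(z_i,z_j)$ contains a rectangle. By the area formula, this contradicts (P2).
\end{proof}

\begin{prop}\label{prop:finite}
The set $S$ is locally finite in $\Omega$.
\end{prop}
\begin{proof}
Suppose that points $p_k\in S\setminus\{p\}$ converge to $p\in\Omega$, and use the notation above. After extracting a subsequence, we find signs $\ve_i$ and a set of indices $I$ such that, for all $k$:
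\begin{itemize}
\item if $i\in I$, then $p_k\in U_i^{\ve_i}(p)$;
\item if $i\notin I$, then $z_i(p_k)=z_i(p)$ and $p_k\in R_i^{\ve_i}(p)$.
\end{itemize}
In both cases $p$ belongs to $R_i:=R_i^{\ve_i}(p)$, so Lemma \ref{lem:level} applies to $R_i$.

\step{1}{If $j\notin I$, then $p_k-p\notin\pm M_j$, and $i\notin I$ for every $i$ distant from $j$.}
Indeed, for large $k$ both $p_k$ and $p$ lie on the graph $R_j\cap Q_j$, on which $z_i$ is constant.

\step{2}{If $i,j\in I$ are distant, then $R_i$ and $R_j$ coincide near $p$.}
Let $R_j\cap Q_j$ be the graph of $X$. By (P3) and Lemma \ref{lem:level}, for large $k$ there is a graph $\{\xi=X_k(y)\}$ in $Q_j$, passing through $p_k$, on which both $z_j$ and $z_i$ are constant. This graph lies in $U_j^{\ve_j}(p)$, so $\ve_j(X_k-X)>0$. For fixed $y$, any limit point $(\xi,y)$ of $(X_k(y),y)$ satisfies $z_j=z_j(p)$, and so $\ve_j(\xi-X(y))\le0$. Hence $X_k\to X$ pointwise. But the graph of $X_k$ also lies in $U_i^{\ve_i}(p)$, and $z_i=z_i(p_k)\to z_i(p)$ on it. It follows that $R_j\cap Q_j\subset R_i$. The roles of $i$ and $j$ can be exchanged.

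\step{3}{Conclusion for $N\ge5$.}
The index $i$ is distant from both $i+2$ and $i+3$, so any two indices are joined by a chain of distant pairs. By Step 1, $I$ is empty or contains all indices. In the first case, $p_k-p$ belongs to no $\pm M_i$. In the second, by Step 2, all the curves $R_i$ share a point $q\ne p$, and $q-p$ belongs to no $\pm M_i$. Both conclusions contradict Lemma \ref{lem:cones}.

\step{4}{Conclusion for a nonconvex quadrilateral.}
By Step 1, $I$ is a union of some of the pairs $\{0,2\}$ and $\{1,3\}$. It is nonempty for the same reason as above, so we may assume that $0,2\in I$. By Step 2 and Lemma \ref{lem:cones}, near $p$ all chords of the curve $R_0=R_2$ are parallel to $n_1$ or $n_3$. Three noncollinear points determine three directions, so this curve is a segment parallel to $n_1$ or $n_3$.

By \eqref{eq:z}, $\partial_{n_0}z_1$ and $\partial_{n_0}z_3$ are nonzero multiples of $\one_{A_1}$ and $\one_{A_2}$, and $\partial_{n_0}z_2$ is a linear combination of these. So $z_2$ minus some linear combination of $z_1,z_3$ is constant on lines parallel to $n_0$. The same holds for $z_0$ on lines parallel to $n_2$. We deduce:
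\begin{equation}\label{eq:dart}
\begin{gathered}
\text{if $q-p$ is parallel to $n_0$ or $n_2$, and $(z_1,z_3)(q)=(z_1,z_3)(p)$,}\\
\text{then $z_2(q)=z_2(p)$ or $z_0(q)=z_0(p)$.}
\end{gathered}
\end{equation}
If $1,3\notin I$, then by Step 1 and Lemma \ref{lem:cones} we can apply \eqref{eq:dart} to $q=p_k$. This contradicts $0,2\in I$. If $1,3\in I$, then near $p$ the curve $R_1=R_3$ is a segment parallel to $n_0$ or $n_2$. By \eqref{eq:dart}, $z_2$ or $z_0$ is constant on it. But this segment crosses $R_0=R_2$ transversally at $p$. By Lemma \ref{lem:level}(a), it meets both $U_0^{\ve_0}(p)$ and $U_2^{\ve_2}(p)$, a contradiction.
\end{proof}

\subsection{Vortices}
Let now $\Gamma=\partial K$ be convex, and neither a triangle nor a quadrilateral. We use the subdivision of Lemma \ref{lem:subdiv}, with angles $\alpha_i\in(0,\pi)$ of sum $2\pi$, and denote by $P_i$ the open cone spanned by $n_i$ and $n_{i+1}$. All constants below depend only on $K$.

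\begin{lem}\label{lem:vortex}
Suppose that $D(p,\rho)\subset\Omega$ and $S\cap D(p,\rho)=\{p\}$. There is a sign $\ve$ such that $m(x)=V_K(\ve(x-p))$ a.e.\ in $D(p,c\rho)$.
\end{lem}
\begin{proof}
Let $p=0$. In $D(0,\rho)$, $\mu$ is a finite combination of derivatives of $\delta_0$. By \eqref{eq:wave}, $\langle\mu,\varphi(\cdot/r)\rangle$ stays bounded as $r\to0$ for every test function $\varphi$. Hence $\mu=k\delta_0$ for some real $k\ne0$.

\step{1}{The sets $A_i$ are sectors.}
In the coordinates $x=an_i+bn_{i+1}$, the function $f=\one_{A_i}$ satisfies $\partial_a\partial_bf=k\,\delta_0(a)\delta_0(b)$. Thus
\begin{equation}\label{eq:sector}
f(a,b)=k\one_{\{a>0,\,b>0\}}+u(a)+w(b)\qquad\text{for a.e. }|a|,|b|<\rho/2 .
\end{equation}
For a.e.\ $a,b\in(0,\rho/2)$, it follows that
\[
f(a,b)+f(-a,-b)-f(a,-b)-f(-a,b)=k.
\]
In particular $k$ is an integer. Let $D'=D(0,c_1\rho)$ be contained in all the rhombi of \eqref{eq:sector}.

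If $k\le-1$, then for a.e.\ $x\in D'$ in the sector $\{a>0>b\}$, one of $x,-x$ lies in $A_i$. This sector has opening $\pi-\alpha_i$. The sets $A_i$ being disjoint, we obtain
\[
|D'|\ge\sum_i\frac{\pi-\alpha_i}{2\pi}|D'|=\frac{N-2}2|D'|,
\]
which is false because $N\ge5$.

So $k\ge1$, and one of $x,-x$ lies in $A_i$ for a.e.\ $x\in P_i\cap D'$. This gives $|A_i\cap D'|\ge\frac{\alpha_i}{2\pi}|D'|$. Summing over $i$, we see that all these inequalities are equalities. Thus, in $D'$, the set $A_i$ is contained in $P_i\cup(-P_i)$ and contains exactly one of $x,-x$ for a.e.\ $x\in P_i$. Hence $k=1$. In a rhombus contained in $D'$, the function $f$ vanishes where $ab<0$, so \eqref{eq:sector} forces $u$ and $w$ to be constant on each side of $0$. Therefore $A_i=\ve_iP_i$ in a disc $D(0,c_2\rho)$, for some signs $\ve_i$.

By \eqref{eq:wave}, in this disc $J_{t_i}$ and $J_{t_{i+1}}$ are the rays $\ve_i\R_+n_i$ and $\ve_i\R_+n_{i+1}$. So all the $\ve_i$ are equal to the same $\ve$.

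\step{2}{The other values of $t$.}
Let $t\in T\cap(t_i,t_{i+1})$. We have $g_t\tau(t)=g_{t_i}\tau_i-\nabla\one_{A(t_i,t)}$ and $A(t_i,t)\subset A_i$. Hence $J_t\cap D(0,c_2\rho)\subset\ve\overline{P_i}$. The coordinates of $n(t)$ in the basis $(n_i,n_{i+1})$ are nonnegative, and one of them is at least $1/2$. So for $x\in\ve\overline{P_i}$, the half-line $x-\ve\R_+n(t)$ leaves $\ve\overline{P_i}$ within a distance $C|x|$. By Lemma \ref{lem:lines}(a), a point of $J_t\cap D(0,c\rho)$ must then lie on the line $\R n(t)$, and thus on the ray $\ve\R_+n(t)$.

Let $g_t^\ve$ be as in Remark \ref{rmk:vortex}. In $D(0,c\rho)$, the difference $g_t-g_t^\ve$ is supported in this ray, and it is invariant along $n(t)$ because $\mu=\delta_0$. So it vanishes. By \eqref{eq:g}, for $t<s$ in $T\cap(t_i,t_{i+1})$, the indicator functions of the sets $A(t,s)$ of $m$ and of $V_K(\ve\,\cdot)$ differ by a constant in this disc. Both vanish outside $\ve P_i$, so they are equal. Letting $t,s$ run through a countable dense set completes the proof.
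\end{proof}

By Proposition \ref{prop:finite}, the lemma gives a sign $\ve_p$ to every $p\in S$. For $t\in T$, the \emph{$t$-ray of $p$} is the open half-line $p+\ve_p(0,\infty)n(t)$, stopped when it first meets $\partial\Omega$.

\begin{lem}\label{lem:rays}
The $t$-ray of $p$ is contained in $J_t\setminus S$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:lines}(a), it suffices to show that the ray contains no singular point. Suppose that $q$ is the first one. Near $p$ we have $g_t=\ve_p\hs^1$ on the ray and $g_t=0$ off it. As $g_t$ is invariant along $n(t)$ in $\Omega\setminus S$, the same formula holds near every point of the open segment $(p,q)$. However, Lemma \ref{lem:vortex} at $q$ shows that, along this segment and close to $q$, $g_t$ is zero if $\ve_q=\ve_p$ and equals $-\ve_p\hs^1$ if $\ve_q=-\ve_p$. This is a contradiction.
\end{proof}

\subsection{The regularity theorem and its sharpness}
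\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:finite}. Part (ii) follows from Proposition \ref{prop:oscillation} and Lemma \ref{lem:modulus}. We prove (iii), writing $p=x_0$ and $R=\dist(p,\partial\Omega)$.

By Lemma \ref{lem:vortex}, the first assertion follows if $p$ is the only singular point in $D(p,cR)$. Let $q$ be another one. By Lemma \ref{lem:rays}, $q$ lies in one of the open sectors $p+\ve_pP_i$. The angles $\alpha_j$ are bounded away from $\pi$. So, for some $j$, the first coordinate of $\ve_qn_j$ in the basis $(\ve_pn_i,\ve_pn_{i+1})$ is at most $-c'<0$. If $c$ is small, the $t_j$-ray of $q$ therefore leaves the sector at a point $z\in\Omega$ with $|z-q|\le C|q-p|$. Either $z=p$, or this ray crosses the $t_i$-ray or the $t_{i+1}$-ray of $p$ transversally at $z$. In both cases $z\in S$, by Lemma \ref{lem:lines}(b). This contradicts Lemma \ref{lem:rays}.

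Assume now that $\partial K$ is $C^1$, and let $U\subset\Omega$ be open and convex with $p\in U$. The directions of the rays of $p$ are dense in $\Sp^1$. Let $s\in T$. A segment in $J_s\cap U$, parallel to $n(s)$ and not aligned with $p$, would be crossed transversally by one of these rays. Lemmas \ref{lem:lines}(b) and \ref{lem:rays} forbid this. A second singular point in $U$ would provide such a segment, so $S\cap U=\{p\}$. Then Lemma \ref{lem:lines}(a) gives $J_s\cap U\subset p+\R n(s)$.

In $U$, the distribution $g_s-g_s^{\ve_p}(\cdot-p)$ is invariant along $n(s)$, is supported in this line, and vanishes near $p$. So it vanishes in $U$. By \eqref{eq:g}, the sets $A(t,s)$ of $m$ and of the vortex, which agree near $p$, agree in all of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $[a,b]$ is a segment of $\Gamma$ and $\Phi$ is an entropy, then $\Phi(b)-\Phi(a)$ is parallel to $b-a$. Fix a measurable set $E\subset\R$ such that $E$ and its complement have positive measure in every interval.

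\smallskip
(a) Let $\Gamma$ be a convex quadrilateral with sides $\Gamma_0,\dots,\Gamma_3$, in counterclockwise order, and outer normals $n_0,\dots,n_3$. Choose Lipschitz curves $a,b\colon\R\to\R^2$ with
\[
a'=n_0\one_E-n_2\one_{\R\setminus E},\qquad b'=n_1\one_E-n_3\one_{\R\setminus E},
\]
and set $X(u,v)=a(u)+b(v)$. The four possible values of $a'\wedge b'$ are the positive numbers $n_i\wedge n_{i+1}$. An increment of $X$ has the form $(u-u')\bar a+(v-v')\bar b$, where $\bar a$ and $\bar b$ are averages of $a'$ and $b'$, so that $\bar a\wedge\bar b\ge c>0$. Hence $X$ is bi-Lipschitz, and it maps onto $\R^2$ by invariance of domain.

Let $i(u)=0$ on $E$ and $i(u)=2$ elsewhere. Let $j(v)=1$ on $E$ and $j(v)=3$ elsewhere. Define $m(X(u,v))$ as the vertex common to $\Gamma_{i(u)}$ and $\Gamma_{j(v)}$. For any entropy $\Phi$, the product $\Phi(m)\cdot a'(u)$ depends only on $u$, since $a'(u)$ is normal to $\Gamma_{i(u)}$. Likewise $\Phi(m)\cdot b'(v)$ depends only on $v$. Let $f(u)$ and $g(v)$ be primitives of these two functions. Then $\Phi(m)$ is the gradient of $(f(u)+g(v))\circ X^{-1}$, so $m$ is a zero-state. In every open set it takes two opposite vertices on sets of positive measure. These are not joined by a $\delta$-flat arc if $\delta$ is small, so $S=\R^2$ by Proposition \ref{prop:oscillation}.

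Let now $\Gamma=\partial K$ be a triangle, with $0$ inside $K$. The increments of an entropy along the three sides are multiples of the sides and add up to zero, so the three factors are equal. On the vertices, every entropy is thus of the form $z\mapsto cz+b$. Hence every curl-free field with values in the vertices is a zero-state. We use the classical pyramid construction, see \cite{Ce}. By Vitali's theorem, almost all of $\R^2$ can be covered by disjoint closed triangles $\{h_K(\cdot-x_k)\le r_k\}$, $r_k\le1$, infinitely many of which lie in the unit disc. The gradient of the Lipschitz function $\sum_k\min\{h_K(\cdot-x_k)-r_k,0\}$ equals $V_K(\cdot-x_k)$ in the $k$-th triangle. It is a zero-state, and all the $x_k$ are singular.

\smallskip
(b) If $[a,b]\subset\Gamma$, take $m(x)=a+\one_E(x\cdot(b-a))\,(b-a)$.

\smallskip
(c) By Remark \ref{rmk:vortex}, $V_K$ is a zero-state in $\R^2$ with $S=\{0\}$. By Lemma \ref{lem:modulus}, there are unit vectors $x,y$ making an angle $\beta'\le\beta$ with $|V_K(x)-V_K(y)|=\omega_{\partial K}(\sin\beta)$. For them $|x-y|/d=2\tan(\beta'/2)\le2\tan(\beta/2)$. Since $V_K$ is $0$-homogeneous, we can reach equality by moving $y$ outward along its ray.

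\smallskip
(d) Let $a$ be a corner of $K$, let $e$ be a unit vector in the interior of its normal cone, and let $\Omega=\{|x\wedge e|<1\}$. For large $R$, both $V_K(x+Re)$ and $V_K(Re-x)$ are equal to $a$ on $\Omega\cap\{|x\cdot e|<1\}$. The field equal to the first for $x\cdot e<0$ and to the second for $x\cdot e>0$ is a zero-state, with vortices at $-Re$ and $Re$.
\end{proof}

\section{Zero-energy states and curl-free fields}\label{sec:criteria}
Let $K$ be any convex body with $0$ in its interior, with gauge $\norm{\cdot}$. For $z\ne0$, define $\vartheta(z)\in\R/L\mathbb Z$ by $z=\norm z\gamma(\vartheta(z))$. This map is locally Lipschitz, with $|\nabla\vartheta|\le C/|z|$. Fix a smooth function $\eta$ with $\eta=0$ on $[0,\frac14]$ and $\eta=1$ on $[\frac12,\infty)$. To an entropy $\Phi$ with $(\Phi\circ\gamma)'=\lambda\tau$ we associate the Lipschitz maps
\[
\widetilde\Phi(z)=\eta(\norm z)\Big[\Phi(\gamma(\vartheta))+\lambda(\vartheta)\big(z-\gamma(\vartheta)\big)\Big],\qquad\sigma(z)=\eta(\norm z)\lambda(\vartheta),
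\]
where $\vartheta=\vartheta(z)$. Note that $\widetilde\Phi=\Phi$ on $\partial K$. The next lemma is a variant of the entropy identities of \cite{DKMO,LLP1}. The extension is chosen so that, near $\partial K$, the error term involves only $\lambda'$.

\begin{lem}\label{lem:identity}
Let $T'$ be a periodic Borel set outside of which $\lambda'=0$ a.e. For every smooth field $w$ we have, almost everywhere,
\[
|\curl\widetilde\Phi(w)-\sigma(w)\curl w|\le C|\nabla w|\Big(\big|1-\norm w\big|\,\one_{\{\vartheta(w)\in T'\}}+\one_{\{\norm w\le1/2\}}\Big),
\]
where $C$ depends on $K$ and $\Phi$.
\end{lem}
\begin{proof}
On $\{\norm w\le1/2\}$ this holds because $\widetilde\Phi$ is Lipschitz and $\sigma$ is bounded. Elsewhere, put $\vartheta=\vartheta(w)$. The chain rule for Lipschitz functions of one variable gives $\curl\Phi(\gamma(\vartheta))=\lambda(\vartheta)\curl\gamma(\vartheta)$. Therefore
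\[
\curl\widetilde\Phi(w)=\lambda(\vartheta)\curl w+(\norm w-1)\,\nabla[\lambda(\vartheta)]\wedge\gamma(\vartheta),
\]
and $\nabla[\lambda(\vartheta)]=0$ a.e.\ on $\{\vartheta\notin T'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criteria}]
(a) Let $\varphi$ be a test function. Taking $T'=\R$ in Lemma \ref{lem:identity} and approximating in $H^1$, we obtain
\[
\Big|\langle\curl\widetilde\Phi(m_\ve),\varphi\rangle-\int\varphi\,\sigma(m_\ve)\curl m_\ve\Big|\le C\int_\Omega|\nabla m_\ve|\,\big|1-\norm{m_\ve}^2\big|\le CE_\ve(m_\ve).
\]
Write $\curl m_\ve=\operatorname{div}H_\ve$ with $\int|H_\ve|^2\le2\ve E_\ve(m_\ve)$. After an integration by parts, the integral on the left is at most $C\norm{H_\ve}_{L^2}(1+\norm{\nabla m_\ve}_{L^2})$, which tends to $0$. Since $\widetilde\Phi(m_\ve)\to\Phi(m)$ in $L^1_{\rm loc}$, we get $\curl\Phi(m)=0$.

\smallskip
(b) We follow the commutator argument of \cite{CET,DLI}. It needs second-order contact between $\partial K$ and its tangents, so we first restrict it to the parameters where this holds. Let $T_M$ be the set of points $t$ of differentiability of $\gamma$ such that
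\[
n(t)\cdot(\gamma(t)-z)\le M|\gamma(t)-z|^2\qquad\text{for all }z\in\partial K.
\]
We have $n(t)\cdot(\gamma(t)-\gamma(s))=\int_t^s\sin(\psi(s')-\psi(t))\dd s'$, and arcs and chords of $\partial K$ are comparable. So every point of differentiability of $\psi$ lies in some $T_M$, and these sets increase to a set of full measure.

Let $w=m*\varrho_\delta$ be a standard mollification, which is curl-free, and set
\[
o_\delta(x)^3=\delta^{-2}\int_{|h|<\delta}|m(x+h)-m(x)|^3\dd h.
\]
For every $U\Subset\Omega$ we have $\int_Uo_\delta^3=o(\delta)$. For $r>1$ this holds because $m$ is bounded and $|m(x+h)-m(x)|^r|h|^{-3}$ is locally integrable in $(x,h)$. For $r=1$ it holds because the difference quotients of $m$ are equi-integrable, while the differences are bounded and tend to $0$ in measure.

We have $|\nabla w|\le Co_\delta/\delta$ and $0\le1-\norm w\le C|w-m|\le Co_\delta$. If $t=\vartheta(w(x))$ belongs to $T_M$, then $|\gamma(t)-m(x)|\le Co_\delta(x)$, and
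\[
(1-\norm{w(x)})\,n(t)\cdot\gamma(t)=\int n(t)\cdot\big(\gamma(t)-m(x-h)\big)\varrho_\delta(h)\dd h\le CM\,o_\delta(x)^2.
\]
Moreover $n\cdot\gamma\ge c>0$ and $\one_{\{\norm w\le1/2\}}\le Co_\delta^2$. If $\lambda'=0$ a.e.\ outside $T_M$, Lemma \ref{lem:identity} thus gives $|\curl\widetilde\Phi(w)|\le C_Mo_\delta^3/\delta$. Letting $\delta\to0$, we find $\curl\Phi(m)=0$.

For a general entropy, the conditions on $\lambda$ say that $\lambda'$ is orthogonal in $L^2(0,L)$ to $1,\gamma_1,\gamma_2$. The Gram matrix of these three functions on $T_M$ converges to an invertible matrix. So for large $M$ there are $(c_M,b_M)\to0$ such that $\lambda_M'=(\lambda'-c_M-b_M\cdot\gamma)\one_{T_M}$ satisfies the same orthogonality relations. Normalize $\lambda_M(0)=\lambda(0)$ and $\Phi_M(\gamma(0))=\Phi(\gamma(0))$. The corresponding entropies $\Phi_M$ converge uniformly to $\Phi$, and hence $\curl\Phi(m)=0$.

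\smallskip
(c) Closed $\hs^1$-null sets are removable for the equation $\curl\Phi(m)=0$, because $\Phi(m)$ is bounded. So we may assume that $m=\nabla u=\gamma(\theta)$ in a disc, with $\theta$ continuous and of oscillation less than $L$. We show that $m$ is a simple wave. For $C^1$ fluxes, this is the constancy of continuous solutions along characteristics, see \cite{Da}.

Discard the countably many $t$ for which $\gamma(t)$ is a corner or an end point of a maximal segment of $\partial K$. We claim that $\{\theta=t\}$ is relatively open in each chord of the disc parallel to $n(t)$. By continuity, $\{\theta>t\}$ is then a union of such chords, as required.

Let $\theta(x)=t$. If $\gamma(t)$ lies inside a segment of $\partial K$, then $\partial_{n(t)}\theta=\curl m=0$ near $x$, and the claim holds. Otherwise $\gamma(t)$ is the only point of $K$ with outer normal $n(t)$. For $0<\kappa<1$, the function $u-\kappa h_K(\cdot-x)$ has no local maximum. Indeed, at such a point $y$ the subadditivity of $h_K$ would give $\nabla u(y)\cdot v\le\kappa h_K(v)$ for all $v$, that is $m(y)\in\kappa K$. So its maximum over a small disc $\overline{D(x,\rho)}$ is attained on the boundary. Letting $\kappa\to1$, we find $y$ with $|y-x|=\rho$ and $u(y)-u(x)\ge h_K(y-x)$. Since $m\in K$, this forces $m\cdot(y-x)=h_K(y-x)$ along $[x,y]$. Hence $y=x+\rho\,n(t)$ and $m=\gamma(t)$ on $[x,y]$. The same argument for $-u(-\,\cdot)$ handles the opposite direction.
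\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
A symmetric triangle does not exist, and a symmetric quadrilateral is a parallelogram. So the first assertion follows from Theorems \ref{thm:equiv} and \ref{thm:main}. The last one follows from these and Theorem \ref{thm:criteria}(c).

If the norm is of power type $p$, we argue as in \cite[Section 2]{BP}. Let $a=V_B(u)$ and $b=V_B(v)$, with $u,v$ unit vectors. From $u\cdot\frac{a+b}2\le h_B(u)(1-c\norm{a-b}^p)$ we get $u\cdot(a-b)\ge c'|a-b|^p$, and similarly $v\cdot(b-a)\ge c'|a-b|^p$. Adding these gives $|a-b|^{p-1}\le C|u-v|$. By Lemma \ref{lem:modulus}, $\omega_{\partial B}(\delta)\le C\delta^{1/(p-1)}$, and we conclude with \eqref{eq:modulus}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} P.~Bochard and P.~Pegon, \emph{A kinetic selection principle for curl-free vector fields of unit norm}, Comm. Partial Differential Equations \textbf{42} (2017), 1375--1402.
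\bibitem{Ce} A.~Cellina, \emph{On minima of a functional of the gradient: sufficient conditions}, Nonlinear Anal. \textbf{20} (1993), 343--347.
\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.
\bibitem{Da} C.~M.~Dafermos, \emph{Continuous solutions for balance laws}, Ric. Mat. \textbf{55} (2006), 79--91.
\bibitem{DLI} C.~De Lellis and R.~Ignat, \emph{A regularizing property of the 2D-eikonal equation}, Comm. Partial Differential Equations \textbf{40} (2015), 1543--1557.
\bibitem{DKMO} A.~DeSimone, R.~V.~Kohn, S.~M\"uller and F.~Otto, \emph{A compactness result in the gradient theory of phase transitions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 833--844.
\bibitem{DM} G.~Dolzmann and S.~M\"uller, \emph{The influence of surface energy on stress-free microstructures in shape memory alloys}, Meccanica \textbf{30} (1995), 527--539.
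\bibitem{GMPS} M.~Goldman, B.~Merlet, M.~Pegon and S.~Serfaty, \emph{Compactness and structure of zero-states for unoriented Aviles--Giga functionals}, J. Inst. Math. Jussieu \textbf{23} (2024), 941--982.
\bibitem{JOP} P.-E.~Jabin, F.~Otto and B.~Perthame, \emph{Line-energy Ginzburg--Landau models: zero-energy states}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 187--202.
\bibitem{LLP1} X.~Lamy, A.~Lorent and G.~Peng, \emph{On a generalized Aviles--Giga functional: compactness, zero-energy states, regularity estimates and energy bounds}, arXiv:2203.05418.
\bibitem{LLP2} X.~Lamy, A.~Lorent and G.~Peng, \emph{On regularity and rigidity of $2\times2$ differential inclusions into non-elliptic curves}, arXiv:2404.02121.
\bibitem{LT} X.~Lamy and R.~Tione, \emph{Hyperbolic regularization effects for degenerate elliptic equations}, arXiv:2601.04753.
\end{thebibliography}

\end{document}
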